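\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\3{{|\!|\!|}}
\def\coef{{\mathrm{coef}}}

\begin{document}

\title[On Ding's theorem for Schauder equivalence relations]{On Ding's theorem for Schauder equivalence relations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 46B15, 46B45}


\begin{abstract}
Let $L\subseteq\R^\N$ be a Banach space having the unit vectors as a Schauder basis. Ding proved that three properties coincide: bounded completeness of this basis, $L$ being $F_\sigma$ in $\R^\N$, and Borel reducibility of $\R^\N/L$ to $\R^\N/\ell_\infty$. We give a short proof from textbook facts. It also covers Schauder decompositions, and the reduction it produces is continuous and linear.
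\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility between coset relations of sequence spaces often reflects the geometry of the spaces. The basic examples are $\R^\N/\ell_p$ and $\R^\N/c_0$, studied by Dougherty and Hjorth \cite{DH,hjorth}. Ding \cite{ding} considered the general case. Let $L$ be a linear subspace of $\R^\N$ with a complete norm for which the unit vectors $(e_n)$ are a Schauder basis, the expansion of $a\in L$ being $\sum_na(n)e_n$. The relation $a-b\in L$ on $\R^\N$ is written $\R^\N/L$ and called a Schauder equivalence relation.

Our purpose is to give a simpler proof of the main theorem of \cite{ding}.

\begin{theorem}[Ding]\label{main}
For every such $L$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] the basis $(e_n)$ is boundedly complete;
\item[(2)] $L$ is an $F_\sigma$ subset of $\R^\N$;
\item[(3)] $\R^\N/L\le_B\R^\N/\ell_\infty$.
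\end{enumerate}
\end{theorem}

Ding proved this for Schauder decompositions as well \cite[Theorem 3.2]{ding}, and observed that reducibility to any $F_\sigma$ equivalence relation already implies (1). We recover both statements.

The original proof has three substantial parts. The implication (2)$\Rightarrow$(1) is a short Baire category argument in $L$. For (1)$\Rightarrow$(3), a Borel reduction is built from a countable base of open sets, in the spirit of Rosendal's theorem on $K_\sigma$ equivalence relations \cite{rosendal}. The hardest part is (3)$\Rightarrow$(1). There a double induction constructs a special compact set on which the given reduction is continuous \cite[Lemma 3.1]{ding}, and a further category argument, with estimates on blocks of the series, is carried out on this set.

A shorter route to (3)$\Rightarrow$(1) is now available. Lupini \cite[Proposition 3.1]{lupini} shows by means of category quantifiers that a Borel subgroup of a Polish group is $F_\sigma$ if its coset relation is Borel reducible to an $F_\sigma$ equivalence relation. His result covers the other Borel levels too; for Polishable subgroups and levels at least three it goes back to Hjorth, Kechris and Louveau \cite{HKL}. This gives (3)$\Rightarrow$(2), after which Ding's arguments for (2)$\Rightarrow$(1) and (1)$\Rightarrow$(3) are still needed. This combination is the simplest earlier proof known to us.

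We show that the short argument for (2)$\Rightarrow$(1) proves (3)$\Rightarrow$(1) at the same time, once it is run inside a $G_\delta$ set invariant under countably many translations. So neither the compact set nor a transfer theorem from (3) to (2) is needed. The remaining implications come from a single linear formula.

The ingredients are not new. Adding a small multiple of the truncations to the center of a ball is Ding's idea for (2)$\Rightarrow$(1). Intersecting countably many translates of a set of continuity is a standard device; Wang \cite[proof of Proposition 4.3]{wang} uses it, as we do, to pass to a limit in a reduction to an $F_\sigma$ relation. The linear formula is the classical isometric embedding of a separable Banach space into $\ell_\infty$, applied to partial sums.

Section 2 fixes notation and lists the facts we quote. Section 3 contains the proof, and Section 4 comments on it.

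\section{Preliminaries}

For equivalence relations $E$ and $F$ on Polish spaces, $E\le_BF$ means that some Borel map $\theta$ is a {\it reduction} of $E$ to $F$, that is, $(x,y)\in E$ exactly when $(\theta(x),\theta(y))\in F$. Besides the Hahn--Banach theorem, we use two standard facts.
\begin{enumerate}
\item[(A)] A Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set \cite[(8.38)]{kechris}.
\item[(B)] Let $Z$ be a nonempty $G_\delta$ subspace of a complete metric space. Then countably many dense $G_\delta$ subsets of $Z$ have dense intersection, and every countable cover of $Z$ by closed subsets of $Z$ has a member with nonempty interior in $Z$ \cite[(3.11), (8.4)]{kechris}.
\end{enumerate}

Let $(X_n)$ be any sequence of closed subspaces of a separable real Banach space $X$, for instance a Schauder decomposition. With the product topology, $P=\prod_nX_n$ is a Polish vector space. Put
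$$S=\Big\{\alpha\in P:\sum_n\alpha(n)\mbox{ converges in }X\Big\},$$
and, for every $\alpha\in P$,
$$\3\alpha\3=\sup_n\Big\|\sum_{i\le n}\alpha(i)\Big\|\in[0,+\infty].$$
We write $E(X,(X_n))$ for the relation $\alpha-\beta\in S$ on $P$. Clearly $\3\cdot\3$ is finite on $S$. The sequence $(X_n)$ is {\it boundedly complete} if, conversely, $\3\alpha\3<+\infty$ implies $\alpha\in S$.

Taking partial sums identifies $(S,\3\cdot\3)$ isometrically with the space of convergent sequences $(u_n)$ in $X$ such that $u_0\in X_0$ and $u_n-u_{n-1}\in X_n$ for $n\ge1$. This is a closed subspace of the Banach space of all convergent sequences in $X$ under the supremum norm. Also $\|\alpha(n)\|\le2\3\alpha\3$. Hence:
\begin{enumerate}
\item[(C)] $(S,\3\cdot\3)$ is a Banach space, and its inclusion into $P$ is continuous.
\end{enumerate}

\section{$F_\sigma$ Schauder equivalence relations}

We prove the general form of the theorem directly, since it takes no extra work.

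\begin{theorem}\label{decomposition}
For a sequence $(X_n)$ of closed subspaces of a separable Banach space $X$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $(X_n)$ is boundedly complete;
\item[(2)] $S$ is an $F_\sigma$ subset of $P$;
\item[(3)] $E(X,(X_n))\le_B\R^\N/\ell_\infty$;
\item[(4)] $E(X,(X_n))\le_BF$ for some $F_\sigma$ equivalence relation $F$ on a Polish space.
\end{enumerate}
When they hold, the reduction in {\rm(3)} can be taken continuous and linear.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) and (3). Let $(z_j)$ be dense in $X$, and choose $f_j\in X^*$ with $\|f_j\|\le1$ and $f_j(z_j)=\|z_j\|$. Then $\|x\|=\sup_j|f_j(x)|$ for all $x\in X$. Identify $\N\times\N$ with $\N$ and define a continuous linear map $T:P\to\R^\N$ by
$$T(\alpha)(n,j)=f_j\Big(\sum_{i\le n}\alpha(i)\Big).$$
Since $\|T(\alpha)\|_\infty=\3\alpha\3$, condition (1) says that $S=T^{-1}(\ell_\infty)$. This gives (3) by linearity. It gives (2) because $\ell_\infty=\bigcup_m[-m,m]^\N$ is $F_\sigma$.

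\medskip
(2) or (3)$\Rightarrow$(4). The coset relation of an $F_\sigma$ subspace is $F_\sigma$, as subtraction is continuous. Take $F=E(X,(X_n))$ or $F=\R^\N/\ell_\infty$, respectively.

\medskip
(4)$\Rightarrow$(1). Let $\theta$ be a Borel reduction to $F$, and let $\3\alpha\3<+\infty$. The truncations $\alpha_k=(\alpha(0),\dots,\alpha(k),0,0,\dots)$ satisfy
\begin{equation}\label{trunc}
\alpha_k\in S,\qquad\3\alpha_k\3\le\3\alpha\3,\qquad\alpha_k\to\alpha\mbox{ in }P.
\end{equation}
Let $D$ be the $\Q$-linear span of $\alpha,\alpha_0,\alpha_1,\dots$, a countable group. By (A), there is a dense $G_\delta$ set $G\subseteq P$ with $\theta\upharpoonright G$ continuous. By (B), the $G_\delta$ set $C=\bigcap_{\delta\in D}(G+\delta)$ is nonempty. Moreover,
\begin{equation}\label{inv}
\theta\upharpoonright C\mbox{ is continuous},\qquad C+D=C.
\end{equation}
We may assume $0\in C$: pick $\beta\in C$, and replace $C$ by $C-\beta$ and $\theta$ by $\theta(\beta+\cdot)$, which is again a reduction.

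The $F$-class of $\theta(0)$ is $F_\sigma$, and its preimage under $\theta$ is $S$. Therefore $C\cap S=\bigcup_mK_m$, where each $K_m$ is closed in $C$ for the product topology. Now consider the norm topology. By (C), $C\cap S$ is a nonempty $G_\delta$ subset of the Banach space $S$, and each $K_m$ is closed in $C\cap S$. So (B) gives $m\in\N$, $\gamma\in C\cap S$ and $r>0$ such that
$$\{\eta\in C\cap S:\3\eta-\gamma\3<r\}\subseteq K_m.$$

Fix a rational $q>0$ with $q\3\alpha\3<r$. By (\ref{trunc}) and (\ref{inv}), all the points $\gamma+q\alpha_k$ lie in $K_m$, and they converge in $P$ to $\gamma+q\alpha$, which lies in $C$. Since $K_m$ is closed in $C$, we get $\gamma+q\alpha\in K_m\subseteq S$. As $\gamma\in S$, it follows that $\alpha\in S$.
\end{proof}

For a basis $(x_n)$ of $X$, let $\coef(X,(x_n))$ be the set of all $a\in\R^\N$ for which $\sum_na(n)x_n$ converges. The basis is {\it boundedly complete} if every such series with bounded partial sums converges.

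\begin{corollary}\label{basis}
A Schauder basis $(x_n)$ of a Banach space $X$ is boundedly complete iff $\coef(X,(x_n))$ is $F_\sigma$ in $\R^\N$, iff $\R^\N/\coef(X,(x_n))\le_B\R^\N/\ell_\infty$.
\end{corollary}

\begin{proof}
A space with a basis is separable, so Theorem \ref{decomposition} applies with $X_n=\R x_n$. The map $a\mapsto(a(n)x_n)_n$ is a linear homeomorphism of $\R^\N$ onto $P$ that carries $\coef(X,(x_n))$ onto $S$, and the two definitions of bounded completeness agree.
\end{proof}

Theorem \ref{main} is the case $X=L$, $x_n=e_n$, since $\coef(L,(e_n))=L$ by uniqueness of expansions.

\section{Further remarks}

The difficulty in (3)$\Rightarrow$(1) is that $\theta$ is known to be continuous only on a comeager set, and this set must contain the points $\gamma+q\alpha_k$ and their limit. The center $\gamma$ and the number $q$ become known only after the set has been chosen. Lemma 3.1 of \cite{ding} meets this difficulty by constructing a suitable set block by block. However, the possible increments $q\alpha_k$ and $q\alpha$ are countable in number and known in advance, so the identity $C+D=C$ takes care of every center at once.

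The proof of (4)$\Rightarrow$(1) uses less than is assumed. Fact (A) holds for Baire measurable maps \cite[(8.38)]{kechris}, and $F$ enters only through one of its classes. Thus, if $(X_n)$ is not boundedly complete, then $E(X,(X_n))$ has no Baire measurable reduction to any equivalence relation on a Polish space all of whose classes are $F_\sigma$.

\end{document}
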